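\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathfrak{A}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title{The Exact Delay Margin Achievable by Linear Time-Invariant Output Feedback for Finite-Dimensional Plants and Parabolic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the largest interval of constant input delays on which one linear time-invariant controller can stabilize a given single-input single-output plant. The plant may have any finite number of unstable poles and nonminimum phase zeros, and the interval may start at any delay $h \geq 0$. The answer is the value of a Chebyshev problem for the phase of a real polynomial, and it is characterized by equioscillation. For $h=0$ this solves the achievable delay margin problem. The margin is then the feasibility threshold of a family of linear inequalities, with one unknown for each pole or zero in the open right half-plane, and it has a closed form when there are two of them. The margin is approached by a modal observer and a predictor, supplemented by a stable filter acting on the measurement error. The result also covers 1-D reaction-diffusion PDEs with boundary control and boundary measurement. For these, exponential stability holds in $H^1$ norm, uniformly in the delay.
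\end{abstract}

\noindent\textit{Key words:} Delay margin, uncertain input delay, predictor, output feedback, reaction-diffusion PDEs

\section{Introduction}

A predictor can compensate an input delay of any length when this length is known~\cite{artstein}. Often one only knows an interval that contains it. The question is then how long this interval can be if a single linear time-invariant (LTI) controller has to stabilize the plant for all the delays in it.

For intervals that start at zero, the supremum of these lengths is called the achievable delay margin. Its determination was posed as an open problem by Davison and Miller~\cite{davison}. Time invariance matters, since periodic controllers can tolerate any bounded interval~\cite{miller}. Middleton and Miller~\cite{middleton} proved that the margin of a strictly proper rational plant is finite exactly when the plant has a nonzero pole in the closed right half-plane. They also gave upper bounds and showed that these are tight in special cases. Notably, the margin is $2/p$ for a minimum phase plant with one unstable pole $p$, and it is $2/p-2/\zeta$ if there is also one real zero $\zeta>p$. Later work produced sharper upper bounds~\cite{ju1,ju2}, lower bounds based on analytic interpolation~\cite{qi,ringh}, and results for PID control of low-order plants~\cite{ma}. For parabolic PDEs, sufficient conditions for robustness to delay uncertainty are given in~\cite{katz2,lps}. To our knowledge, the exact margin has remained unknown in general, and even for a plant with two real unstable poles. The corresponding problem for the gain margin reduces to Nevanlinna--Pick interpolation through one conformal map~\cite{khargonekar}. That reduction is not available for delays, because the set that the closed-loop frequency response must avoid moves with the frequency.

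Our controller shares its structure with the design of Lhachemi and Prieur~\cite{lp} for reaction-diffusion PDEs with a known delay, which builds on~\cite{balas,katz1,katz3,sakawa}. There, the observer gain and the predictor are fixed on the unstable modes alone. The stable modes are reproduced in open loop, and their number is increased afterwards. Boundary actuation and sensing are handled by treating the first modes in the original coordinates and the residual modes in homogeneous coordinates. We apply this separation to PDEs with an unknown delay in Section~\ref{sec:pde}. In the general case, after adding a stable filter on the measurement error, as in~\cite{mirkin}, the stable part of the plant drops out of the problem. What remains is an extremal problem that involves only the unstable poles and zeros.

We solve this extremal problem, and so obtain a necessary and sufficient condition for stabilizability on any delay interval $[h,h+\tau]$. For necessity we replace the delay by an all-pass function, an idea of~\cite{middleton}. We let this function have up to $n-1$ freely placed unstable poles, where $n$ is the number of poles of the plant in the open right half-plane. The main new point is that the best such obstruction equioscillates, and that its alternation points can be used as the crossover frequencies of a stabilizing loop. The upper and lower bounds therefore coincide.

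Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:setting} states the problem and the extremal problem attached to it. The general solution is given in Section~\ref{sec:general} and is applied to reaction-diffusion PDEs in Section~\ref{sec:pde}. Section~\ref{sec:num} gives numerical values and Section~\ref{sec:conclusion} concludes. The equioscillation lemma is proved in the Appendix.

\section{Notation and properties}\label{sec:notation}

\subsection{Notation}

We write $\C_+$ for the open right half-plane and $H^\infty$ for the bounded holomorphic functions on $\C_+$, with norm $\|\cdot\|_\infty$. The algebra $\A$ consists of the elements of $H^\infty$ that are real on $(0,\infty)$ and extend continuously to $\overline{\C_+}\cup\{\infty\}$. Those that vanish at $\infty$ form $\A_0$. Rational functions are dense in $\A$ and in $\A_0$, because polynomials are dense in the disc algebra. If $U\in\A_0$ and $h\geq0$, then $e^{-hs}U\in\A_0$. Zeros and poles are counted with multiplicity. A signal and its Laplace transform are denoted by the same letter.

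\subsection{Properties of phase functions}

A Blaschke product of degree $k$ is here a function $\prod_{j=1}^k(1-s/\lambda_j)/(1+s/\lambda_j)$, where the $\lambda_j\in\C_+$ form a family invariant under conjugation. It has modulus one on $i\R$, and its argument at $i\omega$ decreases by $k\pi$ as $\omega$ goes from $0$ to $+\infty$.

We call a real polynomial $r$ \emph{regular} if $r(0)>0$ and $r$ has no zero on $i\R$. Its numbers of zeros in the right and left half-planes are $n_+(r)$ and $n_-(r)$. Then
\begin{equation}\label{eq:allpass}
\frac{r(-s)}{r(s)}=\frac{\Theta_-(s)}{\Theta_+(s)},
\end{equation}
where $\Theta_\pm$ are Blaschke products of degrees $n_\pm(r)$. We denote by $\arg r(i\omega)$ the continuous argument that vanishes at $\omega=0$. It satisfies
\begin{equation}\label{eq:angles}
2\arg r(i\omega)=\sum_{r(\lambda)=0}\psi_\lambda(\omega),\qquad
\psi_\lambda(\omega)=\int_{-\omega}^{\omega}\frac{-\re\lambda}{|it-\lambda|^2}\,\mathrm{d}t .
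\end{equation}
For $\omega>0$, the number $|\psi_\lambda(\omega)|\in(0,\pi)$ is the angle under which the segment $[-i\omega,i\omega]$ is seen from $\lambda$. In particular, $\arg r(i\omega)\to\frac{\pi}{2}(n_-(r)-n_+(r))$ as $\omega\to+\infty$.

\section{Problem setting and preliminary spectral reduction}\label{sec:setting}

\subsection{Problem setting}

The plant is $y=e^{-(h+\theta)s}P(s)u$, where $h\geq0$ is known and the constant $\theta\in[0,\tau]$ is unknown. We assume that
\begin{equation}\label{eq:plant}
P(s)=P_1(s)\prod_{j}\frac{1}{1+s/\alpha_j},\qquad \alpha_j>0,\quad\sum_j\frac1{\alpha_j}<\infty,
\end{equation}
where $P_1\neq0$ is real, rational and strictly proper. An empty product gives all strictly proper finite-dimensional plants. Infinite products arise in Section~\ref{sec:pde}. We assume that $P$ has a pole in $\overline{\C_+}$, since otherwise no control is needed.

An LTI controller is $u=-C(s)y$ with $C$ meromorphic on $\C_+$. We say that $C$ \emph{stabilizes $P$ on $[h,h+\tau]$} if, for every $\theta\in[0,\tau]$, the functions
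\begin{equation*}
S_\theta=\big(1+e^{-(h+\theta)s}PC\big)^{-1},\qquad CS_\theta,\qquad PS_\theta
\end{equation*}
belong to $H^\infty$. The supremum of the $\tau$ for which such a controller exists is denoted by $\mathrm{DM}(P,h)$. The achievable delay margin is $\mathrm{DM}(P,0)$.

\subsection{Spectral reduction}

Collecting the principal parts of $P$ at its poles in $\overline{\C_+}$, we write
\begin{equation}\label{eq:split}
P(s)=C_0(sI-A_0)^{-1}B_0+P_{\rm res}(s),
\end{equation}
where $(A_0,B_0,C_0)$ is minimal of order $N_0\geq1$, the spectrum of $A_0$ lies in $\overline{\C_+}$, and $P_{\rm res}\in\A_0$.

Let $p_1,\dots,p_n$ be the poles and $\zeta_1,\dots,\zeta_\nu$ the zeros of $P$ in $\C_+$. Let $\Theta_p$ and $\Theta_\zeta$ be the corresponding Blaschke products. If $P$ has nonzero poles on $i\R$, we set $\tau_0=2\pi/\omega_0$, where $\omega_0$ is their largest modulus. Otherwise we set $\tau_0=+\infty$. For a regular polynomial $r$, define
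\begin{equation}\label{eq:f}
g(s)=\prod_{j=1}^n\Big(1+\frac{s}{p_j}\Big)\prod_{j=1}^\nu\Big(1-\frac{s}{\zeta_j}\Big),\qquad
f_r(\omega)=\frac{2\arg (gr)(i\omega)}{\omega}-h .
\end{equation}
The function $f_r$ extends to an even real-analytic function on $\R$. It is the phase delay of an all-pass function: by (\ref{eq:allpass}),
\begin{equation}\label{eq:Delta}
\Delta_r=e^{hs}\frac{\Theta_p\Theta_-}{\Theta_\zeta\Theta_+}
\qquad\text{satisfies}\qquad \Delta_r(i\omega)=e^{-i\omega f_r(\omega)} .
\end{equation}

\begin{defn}\label{def:obstruction}
A regular polynomial $r$ is an \emph{obstruction of level} $\tau>0$ if
\begin{equation}\label{eq:obstruction}
n_+(r)\leq n-1\qquad\text{and}\qquad 0\leq f_r(\omega)\leq\tau\quad\text{for }0\leq\omega\leq 2\pi/\tau .
\end{equation}
It \emph{equioscillates} if there are $m=n+n_-(r)$ points $2\pi/\tau\geq\omega_1>\dots>\omega_m\geq0$ with $f_r(\omega_j)=\tau$ for odd $j$ and $f_r(\omega_j)=0$ for even $j$. The infimum of the levels of all obstructions is denoted by $\tau^*$, with $\tau^*=+\infty$ if $n=0$.
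\end{defn}

\begin{rem}\label{rem:finite}
The number $\tau^*$ depends only on $h$, the $p_j$ and the $\zeta_j$. An obstruction of level $\tau$ is also an obstruction of every larger level. If $n\geq1$ then $\tau^*<\infty$. Indeed, $r=1+cs$ gives $f_r(0)>0$ for large $c>0$, and (\ref{eq:obstruction}) then holds for large $\tau$.
\end{rem}

\section{Case of a general plant}\label{sec:general}

\subsection{Control strategy}

Choose $K$ and $L$ so that $A_0+B_0K$ and $A_L=A_0-LC_0$ both have characteristic polynomial $(s+1)^{N_0}$. For a rational filter $Q\in\A_0$, consider the controller
\begin{subequations}\label{eq:controller}
\begin{align}
\tilde y&=y-C_0\hat Z-P_{\rm res}\,u(\cdot-h),\label{eq:innovation}\\
\dot{\hat Z}&=A_0\hat Z+B_0u(\cdot-h)+L\tilde y,\\
\hat Z_A(t)&=e^{A_0h}\hat Z(t)+\int_{t-h}^te^{A_0(t-t')}B_0u(t')\,\mathrm{d}t',\\
u&=K\hat Z_A-Q\tilde y .
\end{align}
\end{subequations}
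In the Laplace domain, the first three equations give $u-K\hat Z_A=X_0u+Y_0y$, where
\begin{align*}
Y_0&=-Ke^{A_0h}(sI-A_L)^{-1}L,\\
X_0&=1-K\int_0^he^{(A_0-sI)t}B_0\,\mathrm{d}t-e^{-hs}Ke^{A_0h}(sI-A_L)^{-1}B_0-e^{-hs}P_{\rm res}Y_0 .
\end{align*}
Both $Y_0$ and $X_0-1$ belong to $\A_0$. Let $M=\det(sI-A_0)/(s+1)^{N_0}$, so that $M\in\A$ and $MP\in\A_0$. The choice of the gains gives
\begin{equation*}
1+C_0(sI-A_0)^{-1}L=1-K(sI-A_0)^{-1}B_0=1/M .
\end{equation*}
It follows that $\tilde y=M(y-e^{-hs}Pu)$. We also have $\dot{\hat Z}_A=A_0\hat Z_A+B_0u+e^{A_0h}L\tilde y$. For $y=e^{-hs}Pu$ we thus get $\tilde y=0$ and $u-K\hat Z_A=u/M$, which means that $MX_0+e^{-hs}MPY_0=1$. Hence (\ref{eq:controller}) is the controller $C=Y/X$ with
\begin{equation}\label{eq:XY}
X=X_0-e^{-hs}MPQ,\qquad Y=Y_0+MQ,\qquad MX+e^{-hs}MPY=1 .
\end{equation}
Put $T_Q=e^{-hs}MPY=T_0+e^{-hs}M^2PQ$. When the delay is $h+\theta$, the characteristic function of the loop is
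\begin{equation}\label{eq:char}
MX+e^{-(h+\theta)s}MPY=1+T_Q(e^{-\theta s}-1).
\end{equation}
We therefore define, for $T\in\A_0$,
\begin{equation*}
\rho_\tau(T)=\inf\big\{|1+T(i\omega)(e^{-i\omega\theta}-1)|\,:\,\omega\in\R,\ \theta\in[0,\tau]\big\}\leq1 .
\end{equation*}
This quantity is $2$-Lipschitz in $T$ for the norm $\|\cdot\|_\infty$. The next lemma removes the stable part of the plant from the design.

\begin{lem}\label{lem:realization}
Let $0<\tau<\tau_0$. Assume that some $T\in\A_0$ satisfies
\begin{equation}\label{eq:target}
T\in e^{-hs}\Theta_\zeta\A_0,\qquad 1-T\in\Theta_p\A,\qquad\rho_\tau(T)>0 .
\end{equation}
Then there is a rational $Q\in\A_0$ with $\rho_\tau(T_Q)>0$. For this $Q$ and any $\tilde X\in\A$ such that
\begin{equation}\label{eq:robust}
\|M(\tilde X-X)\|_\infty<\rho_\tau(T_Q),
\end{equation}
the controller $Y/\tilde X$ stabilizes $P$ on $[h,h+\tau]$. In particular, both (\ref{eq:controller}) and some strictly proper rational controller do so.
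\end{lem}

\noindent\textbf{Proof.}
Let $J=e^{-hs}\Theta_\zeta\Theta_p$. Adding an element of $J\A_0$ to $T$ preserves the first two conditions of (\ref{eq:target}). Let $\Xi$ be the finite set of $\xi\in\R$ such that $i\xi$ is a pole or a zero of $P$. Set $t_\xi=1$ at a pole and $t_\xi=0$ at a zero.

We first arrange that $T(i\xi)=t_\xi$ on $\Xi$. Let $\mathcal O_\omega$ be the set of $t\in\C$ such that $1+t(e^{-i\omega\theta}-1)\neq0$ for all $\theta\in[0,\tau]$. The excluded points are $\frac12-\frac i2\cot(\omega\theta/2)$. Thus $\mathcal O_0=\C$, the set $\mathcal O_\omega$ is the complement of a half-line if $0<|\omega|\tau<2\pi$, and $\mathcal O_\omega=\{\re t\neq1/2\}$ if $|\omega|\tau\geq2\pi$. In the last range, $\re T(i\omega)<1/2$ by continuity from $\omega=\pm\infty$, and $P$ has no pole at $i\omega$ because $\tau<\tau_0$. In every case, $T(i\xi)$ and $t_\xi$ lie in the same simply connected component of $\mathcal O_\xi$. A dilated and rotated Riemann map, or a linear map if $\xi=0$, gives a function $\Gamma_\xi$, holomorphic near the closed unit disc $\overline{\mathbb D}$, with
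\begin{equation*}
\Gamma_\xi(0)=0,\qquad T(i\xi)+\Gamma_\xi(1)=t_\xi,\qquad T(i\xi)+\Gamma_\xi(\overline{\mathbb D})\subset\mathcal O_\xi .
\end{equation*}
We choose these functions so that $\Gamma_{-\xi}(\bar t)=\overline{\Gamma_\xi(t)}$, and set
\begin{equation*}
T^\eps(s)=T(s)+J(s)\sum_{\xi\in\Xi}\frac{1}{J(i\xi)}\,\Gamma_\xi\Big(\frac{\eps}{s-i\xi+\eps}\Big).
\end{equation*}
Fix a small neighborhood of each $\xi\in\Xi$. For $\omega$ in this neighborhood and small $\eps$, the value $T^\eps(i\omega)$ is close to the compact set $T(i\xi)+\Gamma_\xi(\overline{\mathbb D})\subset\mathcal O_\xi$. Outside these neighborhoods, $T^\eps(i\omega)\to T(i\omega)$ uniformly. Hence $\liminf_{\eps\to0}\rho_\tau(T^\eps)>0$. Moreover $T^\eps(i\xi)\to t_\xi$. Lagrange interpolation removes the remaining errors with an element of $J\A_0$ whose norm tends to zero. So we may assume that $T(i\xi)=t_\xi$ on $\Xi$.

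We now approximate $T$ by some $T_Q$. Since $T_0=e^{-hs}MPY_0=1-MX_0$, the function $T_0$ satisfies the first two conditions of (\ref{eq:target}) and takes the same values $t_\xi$. Thus $G=(T-T_0)/J$ belongs to $\A_0$ and vanishes on $i\Xi$. Also $T_Q=T_0+JOQ$, where
\begin{equation*}
O=\frac{M^2P}{\Theta_\zeta\Theta_p}=O_1\prod_j\frac1{1+s/\alpha_j}.
\end{equation*}
Here $O_1\in\A_0$ is rational, of some relative degree $d$, and its zeros $i\xi_1,\dots,i\xi_l$ in $\overline{\C_+}$ all lie in $i\Xi$. Define
\begin{equation*}
E_k(s)=\Big(1+\frac{s}{k^2}\Big)^{-k-d}\prod_{j=1}^l\frac{s-i\xi_j}{s-i\xi_j+1/k}\prod_{j>k}\frac1{1+s/\alpha_j}.
\end{equation*}
Then $E_k/O$ is a rational element of $\A$. On $\overline{\C_+}$ we have $|E_k|\leq1$, and $E_k\to1$ locally uniformly outside $i\Xi$. Hence $Q_k=GE_k/O\in\A_0$ satisfies $\|OQ_k-G\|_\infty\to0$. Approximating $Q_k$ by rational elements of $\A_0$, we can make $\|T_Q-T\|_\infty$ arbitrarily small. This gives $\rho_\tau(T_Q)>0$.

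Finally, the function (\ref{eq:char}) depends continuously on $\theta$ in $\A$, equals $1$ for $\theta=0$, and has modulus at least $\rho_\tau(T_Q)$ on $i\R\cup\{\infty\}$. By the argument principle it has no zero in $\C_+$, so the same lower bound holds there. By (\ref{eq:robust}),
\begin{equation}\label{eq:chi}
\chi_\theta=M\tilde X+e^{-(h+\theta)s}MPY
\end{equation}
is invertible in $\A$, and $\tilde X(\infty)\neq0$. For $C=Y/\tilde X$, the functions $S_\theta=M\tilde X/\chi_\theta$, $CS_\theta=MY/\chi_\theta$ and $PS_\theta=MP\tilde X/\chi_\theta$ are bounded. One may take $\tilde X=X$, or $\tilde X$ rational.
\qed

\subsection{Main stability results}

\begin{thm}\label{thm:main}
Let $P$ be as in (\ref{eq:plant}), $h\geq0$ and $\tau>0$. The following statements are equivalent.
\begin{itemize}
\item[(i)] Some LTI controller stabilizes $P$ on $[h,h+\tau]$.
\item[(ii)] Some strictly proper real rational controller stabilizes $P$ on $[h,h+\tau]$.
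\item[(iii)] The controller (\ref{eq:controller}) stabilizes $P$ on $[h,h+\tau]$ for some rational $Q\in\A_0$.
\item[(iv)] $\tau<\min(\tau^*,\tau_0)$.
\end{itemize}
Consequently,
\begin{equation*}
\mathrm{DM}(P,h)=\min(\tau^*,\tau_0).
\end{equation*}
Moreover, if $n\geq1$, an equioscillating obstruction exists, and every equioscillating obstruction has level $\tau^*$.
\end{thm}

\noindent\textbf{Proof.}
\emph{Step 1: if $C$ stabilizes $P$ on $[h,h+\tau]$, then $\tau<\tau_0$ and there is no obstruction of level $\tau$.}

Let $T=1-S_0=e^{-hs}PCS_0$. Since $CS_0$ and $PS_0$ are bounded, the functions $U=e^{hs}T/\Theta_\zeta$ and $S_0/\Theta_p$ are holomorphic in $\C_+$, and $U$ and $T$ tend to zero at infinity. The function $1+T(e^{-\theta s}-1)=S_0/S_\theta$ has the inverse $S_\theta+e^{\theta s}(1-S_\theta)$. This inverse is bounded on bounded subsets of $\C_+$. It is also bounded near infinity, because $e^{\theta s}(1-S_\theta)=e^{-hs}PCS_\theta$. So $\theta\mapsto1+T(e^{-\theta s}-1)$ is a continuous path of invertible elements of $H^\infty$, and its modulus is bounded below by some $2\eps>0$ on $\C_+\times[0,\tau]$. For all small $\eta>0$ we obtain
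\begin{equation}\label{eq:lower}
|1+T(\eta+i\omega)(e^{-i\omega\theta}-1)|\geq\eps,\qquad\omega\in\R,\ \theta\in[0,\tau].
\end{equation}
When $|\omega|\tau\geq2\pi$, the factor $e^{-i\omega\theta}$ runs over the whole unit circle. In that range, (\ref{eq:lower}) implies $|1-T|\neq|T|$, that is, $\re T(\eta+i\omega)\neq1/2$.

Suppose that $\tau\geq\tau_0=2\pi/\omega_0$. Since $PS_0$ is bounded, $T(\eta+i\omega_0)\to1$ as $\eta\to0$. On the other hand, $T(\eta+i\omega)\to0$ as $\omega\to+\infty$. For small $\eta$, the real part of $T(\eta+i\omega)$ then equals $1/2$ at some $\omega>\omega_0\geq2\pi/\tau$, a contradiction.

Suppose that $r$ is an obstruction of level $\tau$. For $t\in[0,1]$ and $\omega\in\R$, there is $\theta\in[0,\tau]$ with $e^{-it\omega f_r(\omega)}=e^{-i\omega\theta}$. This follows from (\ref{eq:obstruction}) if $|\omega|\tau\leq2\pi$, and is automatic otherwise. By (\ref{eq:lower}), the closed curves
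\begin{equation*}
\omega\mapsto1+T(\eta+i\omega)\big(e^{-it\omega f_r(\omega)}-1\big),\qquad t\in[0,1],
\end{equation*}
form a homotopy that stays at distance at least $\eps$ from the origin. The curve for $t=0$ is constant. By (\ref{eq:Delta}), $\Delta_r(\eta+i\omega)\to e^{-i\omega f_r(\omega)}$ uniformly in $\omega$ as $\eta\to0$. Hence, for small $\eta$, the function $\Phi=1+T(\Delta_r-1)$ has no zero on the line $\re s=\eta$ and has winding number zero along it. Now
\begin{equation*}
\Theta_+\Phi=\Theta_p\Big(\Theta_+\frac{S_0}{\Theta_p}+\Theta_-U\Big)
\end{equation*}
is holomorphic in $\C_+$, and $\Phi\to1$ at infinity. By the argument principle, $\Theta_+\Phi$ has exactly $n_+(r)\leq n-1$ zeros in $\re s>\eta$ when $\eta$ is small. But the factor $\Theta_p$ gives it at least $n$ zeros there, a contradiction.

\smallskip
\emph{Step 2: if $r$ is an equioscillating obstruction of level $\bar\tau$ and $0<\tau<\bar\tau$, then some $T\in\A_0$ satisfies (\ref{eq:target}).}

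Let $\omega_1>\dots>\omega_m$ be as in Definition~\ref{def:obstruction}, and fix $0<\eta<\bar\tau-\tau$. Then $f_r(\omega_j)-\eta$ lies in $(\tau,\bar\tau)$ for odd $j$ and in $(\tau-\bar\tau,0)$ for even $j$. These conditions are open. If $\omega_m=0$, we replace it by a small positive number for which they still hold.

For small $\eps>0$, spectral factorization gives a real Hurwitz polynomial $D_\eps$ of degree $m\geq1$ with $D_\eps(0)>0$ and
\begin{equation*}
|D_\eps(i\omega)|^2=1+\eps\prod_{j=1}^m(\omega^2-\omega_j^2).
\end{equation*}
As $\eps\to0$, its zeros tend to infinity and $D_\eps(0)\to1$, so $D_\eps\to1$ locally uniformly. Set
\begin{equation*}
\ell=\frac{e^{-\eta s}}{D_\eps\Delta_r},\qquad
\varphi(\omega)=\omega(f_r(\omega)-\eta)-\arg D_\eps(i\omega).
\end{equation*}
Then $\varphi$ is a continuous argument of $\ell(i\omega)$, and $\varphi(0)=0$. On $[0,\infty)$, the function $|\ell(i\omega)|-1$ vanishes exactly at the $\omega_j$. It changes sign at each of them and is negative for $\omega>\omega_1$. Since $0<\omega_j\bar\tau\leq2\pi$, we can fix $\eps$ so small that, for all $\theta\in[0,\tau]$,
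\begin{equation}\label{eq:crossover}
\varphi(\omega_j)-\omega_j\theta\in
\begin{cases}(0,2\pi)&\text{if $j$ is odd},\\(-2\pi,0)&\text{if $j$ is even}.\end{cases}
\end{equation}
In particular,
\begin{equation}\label{eq:avoid}
e^{-i\omega\theta}\ell(i\omega)\neq1,\qquad\omega\in\R,\ \theta\in[0,\tau].
\end{equation}

We compute the variation of the argument of $1-\ell(i\omega)$. Let $\Arg$ be the principal argument. On an interval where $|\ell|\leq1$, a continuous argument is $\Arg(1-\ell)$. On an interval where $|\ell|\geq1$, a continuous argument is $\varphi-\pi+\Arg(1-1/\ell)$. Recall that $\Arg(1-e^{\pm i\varphi})=\pm(\varphi-\pi)/2$ for $0<\varphi<2\pi$. By (\ref{eq:crossover}) with $\theta=0$, the second determination equals the first at $\omega_j$ when $j$ is odd, and is smaller by $2\pi$ when $j$ is even.

Start at $\omega=+\infty$ with argument $0$ and let $\omega$ decrease. Each interval $(\omega_{2j},\omega_{2j-1})$ produces an offset of $-2\pi$. If $m$ is even, then $0<\ell(0)<1$ and we arrive at $\omega=0$ with argument $-m\pi$. If $m$ is odd, then $\ell(0)>1$ and we arrive with argument $-(m-1)\pi-\pi=-m\pi$. In both cases the argument of $1-\ell(i\omega)$ increases by $m\pi$ on $[0,\infty)$.

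The Blaschke product $\Theta_p\Theta_-$ has degree $n+n_-(r)=m$. Therefore
\begin{equation*}
\Psi=\Theta_p\Theta_-(1-\ell)=\Theta_p\Theta_--e^{-(h+\eta)s}\frac{\Theta_\zeta\Theta_+}{D_\eps}\in\A
\end{equation*}
has no zero on $i\R\cup\{\infty\}$ and has winding number zero. It is thus invertible in $\A$. Define
\begin{equation*}
T=\frac{-\ell}{1-\ell}=-e^{-(h+\eta)s}\frac{\Theta_\zeta\Theta_+}{D_\eps\Psi},
\qquad\text{so that}\qquad 1-T=\frac{\Theta_p\Theta_-}{\Psi}.
\end{equation*}
The first two conditions of (\ref{eq:target}) hold. We have $1+T(e^{-\theta s}-1)=(1-e^{-\theta s}\ell)/(1-\ell)$, so the third follows from (\ref{eq:avoid}), $T(\infty)=0$ and compactness.

\smallskip
\emph{Step 3: conclusion.}

Each of (ii) and (iii) implies (i). If $n=0$, then $T=0$ satisfies (\ref{eq:target}), and the theorem follows from Step~1 and Lemma~\ref{lem:realization}.

Let $n\geq1$. For small $\tau>0$, the function $T_0$ satisfies (\ref{eq:target}). Lemma~\ref{lem:realization}, Step~1 and Remark~\ref{rem:finite} then give $\tau^*>0$. By Lemma~\ref{lem:equi} in the Appendix, an equioscillating obstruction exists. Take any such obstruction and let $\bar\tau\geq\tau^*$ be its level. The auxiliary plant $\Theta_\zeta/((s+1)\Theta_p)$ has the same obstructions as $P$ and has no pole on $i\R$. By Step~2 and Lemma~\ref{lem:realization}, it can be stabilized on $[h,h+\tau]$ for every $\tau<\bar\tau$. By Step~1, no obstruction has a level below $\bar\tau$. Hence $\bar\tau=\tau^*$.

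In particular, the infimum defining $\tau^*$ is attained, so Step~1 shows that (i) implies (iv). Step~2 and Lemma~\ref{lem:realization} show that (iv) implies (ii) and (iii).
\qed

\begin{rem}
The loop gain $|\ell|$ of Step~2 is close to one on a wide band, so a design close to the optimum has little gain margin. Theorem~\ref{thm:main} describes the limit of what LTI feedback can do against delay uncertainty alone.
\end{rem}

Definition~\ref{def:obstruction} constrains the location of the zeros of $r$ and leaves its degree free. For $h=0$, the constraint on the zeros can be replaced by a bound on the degree, and the problem becomes linear.

\begin{thm}\label{thm:lp}
Let $h=0$, $n\geq1$ and $\tau>0$. Then $\tau\geq\tau^*$ if and only if there is a real polynomial $r\neq0$ of degree at most $n+\nu-1$ such that
\begin{subequations}\label{eq:lp}
\begin{align}
\im\big[g(i\omega)r(i\omega)\big]&\geq0\qquad\text{for }\omega\geq0,\label{eq:lp1}\\
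\im\big[e^{-i\omega\tau/2}g(i\omega)r(i\omega)\big]&\leq0\qquad\text{for }0\leq\omega\leq2\pi/\tau.\label{eq:lp2}
\end{align}
\end{subequations}
Hence $P$ can be stabilized on $[0,\tau]$ if and only if $\tau<\tau_0$ and $r=0$ is the only solution of (\ref{eq:lp}) of degree at most $n+\nu-1$.
\end{thm}

\noindent\textbf{Proof.}
For $0<\omega<2\pi/\tau$, the two inequalities say that $(gr)(i\omega)$ lies in the closed sector of arguments $[0,\omega\tau/2]$. The opening of this sector is less than $\pi$.

Let $r\neq0$ solve (\ref{eq:lp}). Write $r=r_0r_1$, where $r_0$ is regular and all zeros of $r_1$ lie on $i\R$. Then $r_1(i\omega)$ is either always real or always imaginary. Letting $\omega\to0^+$ in the sector condition shows that it is real, and positive for small $\omega>0$. It does not change sign on $(0,2\pi/\tau)$, since the sector contains no pair of opposite nonzero points. Hence $0\leq f_{r_0}\leq\tau$ on $[0,2\pi/\tau]$.

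By (\ref{eq:lp1}), the number $k$ of sign changes of $\im(gr_0)(i\omega)$ on $(0,\infty)$ is at most $\frac12\deg r_1$. Every crossing of a multiple of $\pi$ by $\arg(gr_0)(i\omega)$ is such a sign change, so this argument never goes below $-k\pi$. Its limit at $+\infty$ is $\frac\pi2(n-\nu+\deg r_0-2n_+(r_0))$. It follows that
\begin{equation*}
2n_+(r_0)\leq n-\nu+\deg r_0+2k\leq n-\nu+\deg r\leq2n-1 .
\end{equation*}
So $r_0$ is an obstruction of level $\tau$, and $\tau\geq\tau^*$.

Conversely, let $r_0$ be an equioscillating obstruction, of level $\tau^*$, and put $\Omega=2\pi/\tau^*$. Write $\im(gr_0)(i\omega)=\omega V(\omega^2)$ with $V$ a polynomial. Then $V\neq0$, $V\geq0$ on $[0,\Omega^2]$, and $V(\omega_j^2)=0$ for every even $j$. These zeros lie in $[0,\Omega^2)$, and each of them is at least double unless $\omega_j=0$. So $V$ has at least $m-1$ zeros in $[0,\Omega^2)$. Let $\xi_1^2,\dots,\xi_k^2$ be the points of $[\Omega^2,\infty)$ at which $V$ changes sign. Counting degrees gives
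\begin{equation*}
2(k+m-1)+1\leq\deg(gr_0)=n+\nu+n_-(r_0)+n_+(r_0).
\end{equation*}
Since $m=n+n_-(r_0)$ and $n_+(r_0)\leq n-1$, this implies $2k+n_-(r_0)\leq\nu$. Thus $r=r_0\prod_{j=1}^k(s^2+\xi_j^2)$ has degree at most $n+\nu-1$. It satisfies (\ref{eq:lp1}) by construction. The added factor is nonnegative at $s=i\omega$ for $0\leq\omega\leq\Omega$, so $r$ also satisfies (\ref{eq:lp2}) for every $\tau\geq\tau^*$.
\qed

\begin{rem}
For fixed $\tau$, the inequalities (\ref{eq:lp}) are linear in the $n+\nu$ coefficients of $r$. The achievable delay margin is therefore obtained by bisection on $\tau$, with a semi-infinite linear feasibility problem at each step.
\end{rem}

\begin{cor}\label{cor:closed}
(a) Let $h=0$. If $n=2$ and $\nu=0$, with real or complex poles, set $(x_1,x_2)=(1/p_1,1/p_2)$. If $n=\nu=1$ and $\zeta_1<p_1$, set $(x_1,x_2)=(1/p_1,-1/\zeta_1)$. In both cases,
\begin{equation}\label{eq:closed}
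\tau^*=\max_{\omega>0}\ \frac2\omega\arccot\frac{1+(x_1^2+x_1x_2+x_2^2)\omega^2}{x_1x_2(x_1+x_2)\omega^3},
\end{equation}
where $\arccot$ takes values in $(0,\pi)$.

(b) If $n=1$, $\nu=0$ and $0\leq p_1h\leq0.6$, then $h+\tau^*=2/p_1$.
\end{cor}

\noindent\textbf{Proof.}
By Theorem~\ref{thm:main}, it suffices to exhibit an equioscillating obstruction.

(a) For $r=1-(x_1+x_2)s$ we have
\begin{equation*}
(gr)(i\omega)=1+(x_1^2+x_1x_2+x_2^2)\omega^2+i\,x_1x_2(x_1+x_2)\omega^3,
\end{equation*}
and $x_1x_2(x_1+x_2)>0$ in both cases. So $f_r$ is the function maximized in (\ref{eq:closed}). It is nonnegative and vanishes at $0$ and at infinity. Its maximum $\bar\tau$ is reached at some $\omega_1>0$, and $\omega_1\bar\tau<2\pi$. The pair $(n_+(r),n_-(r))$ equals $(1,0)$ in the first case and $(0,1)$ in the second. In both cases $n_+(r)=n-1$ and $m=2$, so $r$ equioscillates at $\omega_1$ and $\omega_2=0$.

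(b) For $r=1$ we have $m=1$, and $f_r(\omega)=2\arctan(\omega/p_1)/\omega-h$ decreases from $f_r(0)=2/p_1-h$. It remains to check that $f_r(2\pi/f_r(0))\geq0$. With $x=p_1h$, this reads $\frac{2-x}{\pi}\arctan\frac{2\pi}{2-x}\geq x$. The left side decreases in $x$ and equals $0.602\ldots$ at $x=0.6$.
\qed

\begin{rem}
If $h=0$, $n=\nu=1$ and $\zeta_1>p_1$, then $r=1$ equioscillates at $\omega_1=0$. This recovers the value $2/p_1-2/\zeta_1$ of~\cite{middleton}.
\end{rem}

\section{Case of a reaction-diffusion PDE}\label{sec:pde}

We now take the plant of~\cite{lp} with an uncertain delay. With $u_d(t)=u(t-h-\theta)$, it reads
\begin{subequations}\label{eq:pde}
\begin{align}
&z_t=(\sigma(x)z_x)_x+\kappa(x)z,\qquad x\in(0,1),\\
&\cos\gamma_0\,z(t,0)-\sin\gamma_0\,z_x(t,0)=0,\\
&\cos\gamma_1\,z(t,1)+\sin\gamma_1\,z_x(t,1)=u_d(t).
\end{align}
\end{subequations}
Here $\sigma\in\mathcal C^2([0,1])$ is positive, $\kappa\in\mathcal C^0([0,1])$ and $\gamma_0,\gamma_1\in[0,\pi/2]$. The output is either $y=z(t,0)$ with $\gamma_0\neq0$, or $y=z_x(t,0)$ with $\gamma_0\neq\pi/2$. Let $\mathcal D$ be the set of functions in $H^2(0,1)$ that satisfy the homogeneous boundary conditions. We take $z(0,\cdot)=z^0\in\mathcal D$ and $u(t)=0$ for $t\leq0$.

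We use the following standard facts, see~\cite[Sec.~2.2]{lp}. The operator $f\mapsto(\sigma f')'+\kappa f$ on $\mathcal D$ has simple eigenvalues $\mu_1>\mu_2>\cdots$, with $-\mu_j$ of exact order $j^2$, and an orthonormal basis of eigenfunctions $e_j$. The output $c_j$ of $e_j$, that is $e_j(0)$ or $e_j'(0)$, is $O(j)$. For $f\in\mathcal D$, the expansion of $f$ converges in $H^2(0,1)$, and $\|f\|_{H^1}^2$ is equivalent to $\sum_jj^2\langle f,e_j\rangle^2$. We assume that $\mu_1>0$ and let $N_0$ be the number of nonnegative eigenvalues.

\subsection{Control strategy}

As in~\cite{lp}, we use two sets of coordinates. Let $b(x)=-x^2/(\cos\gamma_1+2\sin\gamma_1)$ and $a=-(\sigma b')'-\kappa b$. The function $w=z+bu_d$ satisfies the homogeneous boundary conditions. Writing a subscript $j$ for the coefficient on $e_j$ and setting $\beta_j=a_j+\mu_jb_j$, we have
\begin{equation}\label{eq:modes}
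\dot z_j=\mu_jz_j+\beta_ju_d,\qquad
\dot w_j=\mu_jw_j+a_ju_d+b_j\dot u_d,\qquad y=\sum_{j\geq1}c_jw_j .
\end{equation}
The transfer function from $u_d$ to $y$ is therefore the absolutely convergent series
\begin{equation}\label{eq:series}
P(s)=\sum_{j\geq1}c_j\frac{a_j+sb_j}{s-\mu_j}=\sum_{j\geq1}c_j\Big(\frac{\beta_j}{s-\mu_j}+b_j\Big).
\end{equation}

Let $v(\cdot,s)$ solve $(\sigma v')'+\kappa v=sv$ with $v(0,s)=\sin\gamma_0$ and $v'(0,s)=\cos\gamma_0$. Then $1/P$ is a nonzero constant multiple of $\cos\gamma_1\,v(1,s)+\sin\gamma_1\,v'(1,s)$. This is an entire function of order at most $1/2$. Its zeros are the $\mu_j$, and they are simple by (\ref{eq:series}). Hadamard's factorization theorem shows that $P$ has the form (\ref{eq:plant}), with $\alpha_j=-\mu_{N_0+j}$. It also follows that $c_j\beta_j\neq0$, $\nu=0$ and $\tau_0=+\infty$, and that the $p_j$ are the positive eigenvalues.

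In (\ref{eq:split}) we take $A_0=\mathrm{diag}(\mu_1,\dots,\mu_{N_0})$, $B_0=(\beta_1,\dots,\beta_{N_0})^\top$ and $C_0=(c_1,\dots,c_{N_0})$, and we write $\hat Z=(\hat z_1,\dots,\hat z_{N_0})^\top$. For $N>N_0$, we replace (\ref{eq:innovation}) by
\begin{equation}\label{eq:Nmodes}
\tilde y=y-\sum_{j=1}^Nc_j\big(\hat z_j+b_ju(\cdot-h)\big),\qquad
\dot{\hat z}_j=\mu_j\hat z_j+\beta_ju(\cdot-h),\quad N_0<j\leq N .
\end{equation}
For $Q=0$, this is the architecture of~\cite{lp}.

\subsection{Main stability result}

\begin{thm}\label{thm:pde}
Let $h\geq0$, and let $\tau^*$ be computed from the positive eigenvalues of (\ref{eq:pde}) with $\nu=0$. If $\tau\geq\tau^*$, no LTI controller stabilizes (\ref{eq:pde}) on $[h,h+\tau]$. If $0<\tau<\tau^*$, the following statements hold.
\begin{itemize}
\item[(a)] There is a rational $Q\in\A_0$, independent of $N$, such that (\ref{eq:controller}) with the modification (\ref{eq:Nmodes}) stabilizes (\ref{eq:pde}) on $[h,h+\tau]$ for all large $N$.
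\item[(b)] There are a finite-dimensional controller $\dot x_c=A_cx_c+B_cy$, $u=-C_cx_c$, $x_c(0)=0$, and constants $\delta,c>0$ such that
\begin{equation*}
\|z(t,\cdot)\|_{H^1}+\|x_c(t)\|\leq c\,e^{-\delta t}\|z^0\|_{H^1}
\end{equation*}
for all $t\geq0$, all $z^0\in\mathcal D$ and all $\theta\in[0,\tau]$.
\end{itemize}
\end{thm}

\noindent\textbf{Proof.}
The first claim follows from Theorem~\ref{thm:main}. Let $\tau<\tau^*$. The proof of that theorem provides a rational $Q\in\A_0$ with $\rho_\tau(T_Q)>0$.

(a) The modification (\ref{eq:Nmodes}) replaces $P_{\rm res}$ by $P_{\rm res}-R_N$, where $R_N$ is the sum of the terms $j>N$ in (\ref{eq:series}). By (\ref{eq:XY}) and the formula for $X_0$, this leaves $Y$ unchanged and replaces $X$ by $\tilde X=X+e^{-hs}YR_N\in\A$. On $\overline{\C_+}$,
\begin{equation*}
|R_N(s)|\leq(1+|s|)\sum_{j>N}\frac{|c_j|(|a_j|+|b_j|)}{|\mu_j|}.
\end{equation*}
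The sum tends to zero, because $(a_j)$, $(b_j)$ and $(c_j/\mu_j)_{j>N_0}$ are square summable. The function $Y$ is rational, strictly proper and independent of $N$. Hence (\ref{eq:robust}) holds for large $N$.

(b) Take a rational $\tilde X\in\A$ satisfying (\ref{eq:robust}), and a minimal realization $(A_c,B_c,C_c)$ of $Y/\tilde X$. The output is $y=y^0+Pu_d$, where $y^0(t)=\sum_jc_jz_j(0)e^{\mu_jt}$. Since $P$ decays faster than any power in a right half-plane, its impulse response is continuous and exponentially bounded. The loop is thus a linear Volterra equation, with a unique solution of at most exponential growth. The resulting $u_d$ is locally $H^1$ and vanishes at $t=0$, and (\ref{eq:modes}) then determines $w$ and $z$.

The function $\chi_\theta$ of (\ref{eq:chi}) is holomorphic in a half-plane strictly larger than $\overline{\C_+}$. It has no zero in $\overline{\C_+}$, and in the larger half-plane it tends to $\tilde X(\infty)\neq0$ at infinity, uniformly in $\theta$. By compactness there is $0<\delta<\min(1,-\mu_{N_0+1})$ such that $\tilde X$, $Y$ and $1/\chi_\theta$ are bounded on $\re s\geq-\delta$, uniformly in $\theta\in[0,\tau]$. By minimality, $\tilde X(s)(sI-A_c)^{-1}B_c$ is bounded there as well. The loop equations give
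\begin{equation}\label{eq:loop}
y=\frac{\tilde X}{\chi_\theta}\,My^0,\qquad x_c=\frac{\tilde X(sI-A_c)^{-1}B_c}{\chi_\theta}\,My^0 .
\end{equation}

Let $\|\cdot\|_\delta$ be the $L^2(0,\infty)$ norm of a signal multiplied by $e^{\delta t}$. Below, $c$ denotes constants independent of $\theta$, $t$ and $z^0$. The zeros of $M$ cancel the poles $\mu_1,\dots,\mu_{N_0}$ of $y^0$. For $j>N_0$ we have $|c_j|\,\|e^{\mu_jt}\|_\delta\leq c$. Hence
\begin{equation*}
\|My^0\|_\delta\leq c\sum_j|z_j(0)|\leq c\|z^0\|_{H^1}.
\end{equation*}
By (\ref{eq:loop}) and the Paley--Wiener theorem, the same bound holds for $\|y\|_\delta$ and $\|x_c\|_\delta$. The controller equation extends it to $\|\dot x_c\|_\delta$, $\|u_d\|_\delta$ and $\|\dot u_d\|_\delta$. Consequently $\|x_c(t)\|+|u_d(t)|\leq ce^{-\delta t}\|z^0\|_{H^1}$.

We estimate the modes $j\leq N_0$ in the $z$ coordinates. The transform $y=y^0+Pu_d$ has no pole at $\mu_j$, and $c_j\neq0$. So $z_j(0)+\beta_j\int_0^\infty e^{-\mu_jt}u_d(t)\,\mathrm{d}t=0$, which gives
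\begin{equation*}
|z_j(t)|=\Big|\beta_j\int_t^\infty e^{\mu_j(t-t')}u_d(t')\,\mathrm{d}t'\Big|\leq ce^{-\delta t}\|z^0\|_{H^1}.
\end{equation*}
The same bound follows for $w_j=z_j+b_ju_d$. We estimate the modes $j>N_0$ in the $w$ coordinates. By (\ref{eq:modes}) and the Cauchy--Schwarz inequality,
\begin{equation*}
e^{\delta t}|w_j(t)|\leq|z_j(0)|+\frac{|a_j|\,\|u_d\|_\delta+|b_j|\,\|\dot u_d\|_\delta}{\sqrt{2|\mu_j+\delta|}} .
\end{equation*}
Multiplying by $j$, squaring and summing, we get $\|w(t,\cdot)\|_{H^1}\leq ce^{-\delta t}\|z^0\|_{H^1}$. The claim follows from $z=w-bu_d$.
\qed

\begin{rem}
The margin of (\ref{eq:pde}) depends neither on the stable eigenvalues nor on the choice between the two measurements. The stable modes only affect the filter $Q$ and the order $N$.
\end{rem}

\section{Numerical illustration}\label{sec:num}

All values below are evaluations of Corollary~\ref{cor:closed}. Consider first a minimum phase plant whose only unstable pole is a double pole at $p>0$. Then (\ref{eq:closed}) becomes
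\begin{equation*}
\mathrm{DM}(P,0)=\frac1p\max_{x>0}\frac{4\arctan x-2\arctan2x}{x}\approx\frac{0.964}{p},
\end{equation*}
with the maximum at $x\approx1.31$. This is less than half of the single-pole bound $2/p$. A simple pole at $p$ with a zero at $p/2$ gives the same value. A pair of poles $pe^{\pm i\pi/4}$ gives approximately $1.319/p$.

The example of~\cite{lp} is (\ref{eq:pde}) with $\sigma=1$, $\kappa=5$, $\gamma_0=\pi/5$, $\gamma_1=0$ and $h=1$. Its only positive eigenvalue is $\mu_1\approx0.4121$. By Corollary~\ref{cor:closed}(b), one LTI controller can handle all delays in $[1,\bar h]$ if and only if $\bar h<2/\mu_1\approx4.853$. The threshold is the same for $[0,\bar h]$, so knowing that the delay is at least $1$ does not raise it.

For $\sigma=1$, $\kappa=25$, $\gamma_0=\pi/2$ and $\gamma_1=0$, there are two positive eigenvalues, $25-\pi^2/4$ and $25-9\pi^2/4$. Formula (\ref{eq:closed}) gives $\mathrm{DM}(P,0)\approx0.0778$, whereas the first mode alone would allow $0.0888$.

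\section{Conclusion}\label{sec:conclusion}

We have characterized the intervals of constant input delays on which a single-input single-output plant can be stabilized by one LTI controller. The condition is necessary and sufficient. It covers all strictly proper rational plants and 1-D reaction-diffusion PDEs actuated and measured at opposite ends. For the classical delay margin it reduces to linear inequalities. A modal observer, a predictor and one additional filter stabilize the plant on every interval on which this is possible. We have not treated plants with several independent input delays, or the trade-off between the delay margin and a prescribed gain margin.

\appendix
\section{Equioscillation lemma}

Step~3 below adapts the classical alternation argument of rational Chebyshev approximation, see~\cite{cheney}. Steps~1 and~2 are needed because the degree of an obstruction is not bounded in advance and its zeros may approach the imaginary axis.

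\begin{lem}\label{lem:equi}
If $n\geq1$ and $\tau^*>0$, then an equioscillating obstruction exists.
\end{lem}

\noindent\textbf{Proof.}
\emph{Step 1: there is a constant $V_0$ such that, for every obstruction $r$ of any level $\tau$, the total variation of $f_r$ on $[0,2\pi/\tau]$ is at most $V_0\tau$.}

Let $\Omega=2\pi/\tau$, and let $\lambda$ range over the zeros of $gr$. At most $n+\nu-1$ of them lie in $\C_+$. From (\ref{eq:angles}), $\Omega f_r(\Omega)\leq2\pi$ and $\tau\geq\tau^*$, we get
\begin{equation*}
\sum_{\re\lambda<0}\psi_\lambda(\Omega)\leq\Lambda:=\pi(n+\nu+1+2h/\tau^*).
\end{equation*}
If $\re\lambda<0$ and $|\lambda|\leq\Omega$, then $\psi_\lambda(\Omega)\geq\pi/2$. There are thus at most $2\Lambda/\pi$ such zeros. Write $f_r=F_1+F_2$, where $F_1(\omega)$ is the sum of $\psi_\lambda(\omega)/\omega$ over the zeros with $\re\lambda<0$ and $|\lambda|>\Omega$.

The function $\omega F_1(\omega)$ is nondecreasing on $[0,\Omega]$, with values in $[0,\Lambda]$. On $[\Omega/2,\Omega]$, therefore, $F_1\leq2\Lambda/\Omega$ and the variation of $F_1$ is at most $3\Lambda/\Omega$. On $[0,\Omega/2]$ we differentiate
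\begin{equation*}
\frac{\psi_\lambda(\omega)}{\omega}=\int_{-1}^1\frac{|\re\lambda|}{|i\omega t-\lambda|^2}\,\mathrm{d}t
\end{equation*}
and use $|i\omega t-\lambda|\geq\Omega/2$ to get $|F_1'|\leq4F_1/\Omega$. On that interval, therefore, $F_1\leq2e^2\Lambda/\Omega$ and the variation of $F_1$ is at most $4e^2\Lambda/\Omega$.

It follows that $|F_2|\leq\tau+2e^2\Lambda/\Omega$ on $[0,\Omega]$. The function $F_2$ involves at most $3\Lambda/\pi$ zeros. Hence $(\omega^2F_2')'=\omega(\omega F_2)''$ is a rational function whose degree is bounded in terms of $\Lambda$. By Rolle's theorem, $F_2$ is piecewise monotone, with a number of pieces bounded in terms of $\Lambda$. Since $1/\Omega=\tau/(2\pi)$, the claim follows.

\smallskip
\emph{Step 2: a minimizer of bounded degree.}

Fix an integer $k\geq V_0+2n$. Let $\bar\tau\geq\tau^*$ be the infimum of the levels of obstructions of degree at most $k$. It is finite by Remark~\ref{rem:finite}. Put $\Omega=2\pi/\bar\tau$ and take a minimizing sequence $(r_j)$. After extraction, the degree is constant, and each zero stays in one half-plane and converges in $\C\cup\{\infty\}$. Let $r$ be the regular polynomial with $r(0)=1$ whose zeros are the limits that lie in $\C\setminus i\R$. Then $n_+(r)\leq n-1$.

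If $\lambda\to\infty$, then $\psi_\lambda(\omega)\to0$. If $\lambda\to i\xi$ from one side of $i\R$, then $\psi_\lambda(\omega)$ tends to $0$ for $0<\omega<|\xi|$ and to $\pm\pi$ for $\omega>|\xi|$. So, outside a finite subset of $(0,\infty)$,
\begin{equation*}
\omega f_{r_j}(\omega)\to\omega f_r(\omega)+\Sigma(\omega),
\end{equation*}
where $\Sigma$ is a step function. Its jumps in $(0,\infty)$ are multiples of $2\pi$, since nonreal zeros come in conjugate pairs. For $0<\omega<\Omega$ the limit lies in $[0,\bar\tau\omega]$, and $\bar\tau\omega<2\pi$. This forces $\Sigma(0^+)=0$ and excludes any jump in $(0,\Omega)$. Thus $r$ is an obstruction of level $\bar\tau$.

The greatest common divisor of $r(s)$ and $r(-s)$, normalized to equal one at $0$, is even and positive on $i\R$. Dividing $r$ by it leaves $f_r$ unchanged and does not increase $n_+(r)$. So we may assume that $r(s)$ and $r(-s)$ are coprime.

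\smallskip
\emph{Step 3: alternation.}

The function $f_r$ is not constant. Otherwise (\ref{eq:Delta}) would give $\Theta_p\Theta_-=\Theta_\zeta\Theta_+$, and $\Theta_+$ would have the $n$ zeros $p_j$ although its degree is at most $n-1$. By analyticity, the sets
\begin{equation*}
I_+=\{\omega\in[0,\Omega]:f_r(\omega)=\bar\tau\},\qquad I_-=\{\omega\in[0,\Omega]:f_r(\omega)=0\}
\end{equation*}
are finite. Read $I_+\cup I_-$ from right to left and split it into maximal runs of points of the same set. Discard the first run if it belongs to $I_-$, and let $m'\geq0$ be the number of remaining runs. Step~1 gives $m'\leq V_0+1$. It suffices to prove that $m'\geq n+n_-(r)$.

Choose $\xi_j$ slightly to the right of the $j$-th remaining run, and set $\Pi(x)=\prod_{j=1}^{m'}(x-\xi_j^2)$. Then $\Pi(\omega^2)$ is negative on $I_+$ and positive on $I_-$.

Let $d=\deg r$. Take an integer $l$ with $0\leq l\leq n-1-n_+(r)$, a number $c\geq0$, and a real polynomial $v$ of degree at most $d+2l$. Define
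\begin{equation*}
r_\eps(s)=(1+\eps cs)\big((1-s^2)^lr(s)+\eps v(s)\big).
\end{equation*}
For small $\eps>0$, this polynomial is regular and $n_+(r_\eps)=n_+(r)+l\leq n-1$. Uniformly on $[0,\Omega]$,
\begin{equation}\label{eq:variation}
f_{r_\eps}(\omega)=f_r(\omega)+2\eps\,\frac{cW(\omega^2)+V(\omega^2)}{W(\omega^2)}+O(\eps^2),
\end{equation}
where the polynomials $W$ and $V$ are defined by
\begin{equation*}
W(\omega^2)=(1+\omega^2)^l|r(i\omega)|^2,\qquad\omega V(\omega^2)=\im\big[v(i\omega)r(-i\omega)\big].
\end{equation*}
The polynomial $W$ has degree $d+l$ and a positive leading coefficient, and $\deg V<d+l$.

We have $V=0$ exactly when $v(s)r(-s)=v(-s)r(s)$. By coprimeness, this means that $v$ is the product of $r$ and an even polynomial of degree at most $2l$. The linear map $v\mapsto V$ therefore has rank $(d+2l+1)-(l+1)=d+l$, so it is onto the polynomials of degree less than $d+l$. Since $\Pi$ is monic, we can solve $cW+V=\Pi$ with $c\geq0$ whenever $m'\leq d+l$, and with $c=0$ whenever $m'<d+l$.

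For such a choice, (\ref{eq:variation}) and the signs of $\Pi$ give $0<f_{r_\eps}<\bar\tau$ on $[0,\Omega]$ for small $\eps>0$. By continuity, $r_\eps$ is then an obstruction of a level smaller than $\bar\tau$. This is impossible if $\deg r_\eps\leq k$.

We use this twice. First take $l=0$. If $m'<d$, then $c=0$ and $\deg r_\eps\leq d\leq k$, a contradiction. Hence $d\leq m'\leq V_0+1$. Now take $l=n-1-n_+(r)$. Then $\deg r_\eps\leq d+2n-1\leq k$, so $m'\leq d+l$ is impossible. Therefore $m'\geq d+l+1=n+n_-(r)$. Choosing one point in each of the first $n+n_-(r)$ remaining runs shows that $r$ equioscillates.
\qed

\end{document}
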